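\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{abstract}
The $n$th Pythagoras number of a ring is the least $N$ such that every sum of $n$th powers is a sum of $N$ of them. We show that it is infinite for $K[x]$ whenever $K$ is a formally real field and $n\ge 4$ is even. This settles the remaining case of a problem posed by Choi, Dai, Lam, and Reznick in 1982. Over $\R$, the number of terms required grows linearly with the degree.

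We also answer the same question for every smooth connected affine variety of positive dimension over $\R$. For even $n\ge 4$, the $n$th Pythagoras number of the coordinate ring is finite if and only if the variety has no real points or is a curve with a nonreal point at infinity.
\end{abstract}

\title{Waring's problem for real affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Hilbert's solution \cite{Hilbert} of Waring's problem says that a sum of $n$th powers of natural numbers can always be rewritten with a number of terms depending only on $n$. The corresponding question for a commutative ring $A$ is whether its \emph{$n$th Pythagoras number} $P_n(A)$, the least $N$ such that every sum of $n$th powers in $A$ is a sum of $N$ of them, is finite. For squares, the basic results are due to Choi, Dai, Lam, and Reznick \cite{CDLR}. They showed that $P_2$ is finite for affine curves over $\R$ and for $\R[[x,y]]$, and infinite for $\R[x,y]$ and for regular local rings of dimension at least $3$ with formally real residue field. For fields, Becker \cite{Becker} proved that finiteness of $P_2$ implies finiteness of $P_n$ for every even $n$. This applies to $\R(x)$, which was studied in detail by Choi, Lam, Prestel, and Reznick \cite{CLPR}.

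Problem~8 of \cite{CDLR} asks about the higher Pythagoras numbers of polynomial rings. Kowalczyk and Vill \cite{KV} proved that $P_n(K[x_1,\ldots,x_m])=\infty$ for $K$ formally real, $n$ even, and $m\ge 2$. They left open the case $m=1$, $n\ge 4$, and in particular the question whether $P_4(\R[x])$ is finite. Here squares are no guide, since $P_2(\R[x])=2$. Counting parameters does not help either, since it shows only that at least four fourth powers are needed.

We prove that $P_n(K[x])=\infty$ for every formally real field $K$ and every even $n\ge 4$. More precisely, for $n=2s$ we construct a sum of $n$th powers of degree $nd$ which needs more than $(s-1)d$ terms. Over $\R$, one never needs more than $2sd+1$. Geometrically, we let the rational normal curve of degree $d$ degenerate to $d$ concurrent lines. On each line we prescribe a form whose representation is essentially unique, and this forces the values of the summands at the common point to have many prescribed subset sums.

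The necessary facts about even powers are collected in \S2. The degeneration is carried out in \S3, for the affine line and, more generally, for any smooth curve whose points at infinity are all real. In \S4, we deduce that $P_n$ is infinite for regular local rings of dimension at least $2$ with formally real residue field. In \S5, we show that a single nonreal point at infinity makes $P_n$ finite for a smooth curve. This completes the list of smooth affine varieties over $\R$ for which Waring's problem has a positive answer. The same division of curves into two classes occurs in Scheiderer's work \cite{Sch1,Sch2} on whether non-negative functions are sums of squares.

We do not determine the exact number of terms needed in each degree, and we do not treat singular curves.

\section{Sums of even powers}

From now on, $s\ge 2$ is an integer and $n=2s$. Rings are commutative with identity. A field is \emph{formally real} if $-1$ is not a sum of squares in it. A \emph{curve} $C$ is a smooth connected affine curve over $\R$. We write $\R[C]$ for its coordinate ring and $\bar C$ for its smooth completion. The closed points of $\bar C\setminus C$ are the \emph{points at infinity}; such a point is \emph{real} or \emph{nonreal} according as its residue field is $\R$ or $\mathbb{C}$.

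Our first lemma says that leading terms of even powers cannot cancel at a real point.

\begin{lem}
\label{initial}
Let $(A,\fm)$ be a regular local ring with formally real residue field $k$. Let $q_1,\ldots,q_N\in A$ be not all zero, let $e$ be the least of their $\fm$-adic orders, and let $\bar q_i$ be the class of $q_i$ in $\fm^e/\fm^{e+1}$. Then $\sum_i q_i^n$ has order $ne$ and initial form $\sum_i \bar q_i^{\,n}$.
\end{lem}

\begin{proof}
The associated graded ring of $A$ is a polynomial ring over $k$, so its fraction field is formally real. Hence $\sum_i\bar q_i^{\,n}\neq 0$.
\end{proof}

In particular, if $P\in\bar C(\R)$ and $q_1,\ldots,q_N$ are rational functions on a curve $C$, then
\begin{equation}
\label{order}
\ord_P\Bigl(\sum_i q_i^n\Bigr)=n\min_i\ord_P q_i.
\end{equation}

The next lemma is a case of the classical uniqueness theorem for the truncated moment problem; see \cite{Reznick} for its formulation in terms of binary forms.

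\begin{lem}
\label{unique}
Suppose that real numbers $b_i$, $c_i$, and $\theta_r$ satisfy
\begin{equation}
\label{binary}
\sum_{i=1}^N(c_it+b_i)^n=\sum_{r=1}^s\theta_r(t+r)^n
\end{equation}
for all $t\in\R$. Then there are subsets $I_1,\ldots,I_s$ of $\{1,\ldots,N\}$ such that $\theta_r=\sum_{i\in I_r}c_i^n$ for each $r$.
\end{lem}

\begin{proof}
Comparing coefficients gives $\sum_i c_i^{n-k}b_i^k=\sum_r\theta_rr^k$ for $0\le k\le n$. Thus
$$\sum_{i=1}^N\Phi(c_i,b_i)=\sum_{r=1}^s\theta_r\Phi(1,r)$$
for every real binary form $\Phi$ of degree $n$. Take $\Phi(X,Y)=\prod_{r=1}^s(Y-rX)^2$. The right side is zero and every term on the left is non-negative, so for each $i$ there is an $r$ with $b_i=rc_i$. Let $I_r$ be the set of $i$ such that $c_i\neq 0$ and $b_i=rc_i$. The left side of (\ref{binary}) is then
$$\sum_{r=1}^s\Bigl(\sum_{i\in I_r}c_i^n\Bigr)(t+r)^n.$$
The polynomials $(t+r)^n$, $1\le r\le s$, are linearly independent by Vandermonde's determinant, which gives the result.
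\end{proof}

For upper bounds, we use Hilbert's identities \cite{Hilbert,Reznick}. These state that for all positive integers $p$ and $m$, the form $(X_0^2+\cdots+X_p^2)^m$ is a linear combination, with positive rational coefficients, of $2m$th powers of rational linear forms. The device of differentiating them also goes back to Hilbert.

\begin{lem}
\label{hilbert}
Let $p\ge 1$ and $Q=X_0^2+\cdots+X_p^2$. There exist a positive integer $H=H(p,n)$, rational numbers $\lambda_1,\ldots,\lambda_H\ge 0$, and rational linear forms $L_1,\ldots,L_H$ in $X_0,\ldots,X_p$ such that
\begin{equation}
\label{identity}
Q^s+nX_0^2Q^{s-1}=\sum_{j=1}^H\lambda_jL_j^n.
\end{equation}
\end{lem}

\begin{proof}
Apply $\partial^2/\partial X_0^2$ to Hilbert's identity with $m=s+1$. It sends $Q^{s+1}$ to $2(s+1)$ times the left side of (\ref{identity}). For a rational linear form $L$, it sends $L^{n+2}$ to a non-negative rational multiple of $L^n$.
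\end{proof}

Every positive rational number $a/b=ab^{n-1}(1/b)^n$ is a sum of $n$th powers in $\Q$. With this remark, Lemma~\ref{hilbert} gives a short proof of the following known fact (compare \cite{Joly}).

\begin{prop}
\label{nonreal}
If $A$ is a $\Q$-algebra in which $-1$ is a sum of squares, then $P_n(A)<\infty$.
\end{prop}

\begin{proof}
If $s$ is odd, substitute $X_0=0$ in (\ref{identity}), and choose $p$ and the remaining variables in $A$ so that $Q=-1$. The left side becomes $-1$. If $s$ is even, substitute $X_0=1$. As $-2$ is a sum of squares, we can again arrange that $Q=-1$, and the left side becomes $1-n$. In both cases, it follows that $-1$ is a sum of $n$th powers in $A$.

The $(n-1)$st difference of $a^n$ is
$$\sum_{j=0}^{n-1}(-1)^{n-1-j}\binom{n-1}{j}(a+j)^n=n!\,a+c,$$
where $c$ is an integer depending only on $n$. Every element of $A$ has the form $n!\,a+c$. Replacing each factor $-1$ on the left by a fixed sum of $n$th powers, we obtain the required bound.
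\end{proof}

\section{Waring's problem for curves which are real at infinity}

This section is devoted to the following two theorems.

\begin{thm}
\label{line}
For every $d\ge 1$, there is a polynomial $f\in\Z[x]$ of degree $nd$ which is a sum of $n$th powers in $\Z[x]$, but is not a sum of $(s-1)d$ $n$th powers in $K[x]$ for any formally real field $K$. In particular, $P_n(K[x])=\infty$ for every such $K$.
\end{thm}

\begin{thm}
\label{real-curve}
If all points at infinity of a curve $C$ are real, then $P_n(\R[C])=\infty$.
\end{thm}

The bound in Theorem~\ref{line} has the right order of magnitude in both $s$ and $d$. Indeed, if $f=\sum_iq_i^n$ has degree $nd$ in $\R[x]$, then the $q_i^n$ lie in the $(nd+1)$-dimensional space of polynomials of degree at most $nd$. By Carath\'eodory's theorem for cones, $f$ is a non-negative linear combination of at most $nd+1$ of them, and the coefficients can be absorbed into the $q_i$.

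Both theorems come from one construction. Let $C$ be a curve whose points at infinity are all real, let $g$ be the genus of $\bar C$, and fix a point at infinity, denoted $\infty$. Since $\bar C$ is smooth and has a real point, it is geometrically connected and $C(\R)$ is a non-empty one-dimensional manifold. Choose distinct points $R_1,\ldots,R_d\in C(\R)$, and consider the Riemann--Roch spaces
$$V:=L\bigl((d+2g)\infty\bigr),\qquad W:=L\bigl((d+2g)\infty-R_1-\cdots-R_d\bigr).$$
Thus $W\subset V\subset\R[C]$, with $\dim V=d+g+1$ and $\dim W=g+1$. Evaluation at the $R_j$ therefore maps $V$ onto $\R^d$, and we fix $v_1,\ldots,v_d\in V$ with $v_j(R_k)=\delta_{jk}$. By Riemann--Roch again, the elements of $W$ vanishing to order at least $2$ at a given $R_j$ form a subspace of dimension $g$. We can therefore fix $h\in W$ with a simple zero at every $R_j$. For each $w\in W$, the function $w/h$ is regular at every $R_j$.

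Let $\Theta$ be the affine space of real $d\times s$ matrices $\theta=(\theta_{jr})$ whose rows each sum to $1$, and let $\Theta^+$ be the open subset where all entries are positive. For $\theta\in\Theta^+$ and $\varepsilon>0$, define
\begin{equation}
\label{f}
f_{\theta,\varepsilon}:=\sum_{r_1,\ldots,r_d=1}^s\theta_{1r_1}\cdots\theta_{dr_d}\Bigl(h+\varepsilon\sum_{k=1}^dr_kv_k\Bigr)^n.
\end{equation}
This is a non-zero sum of $n$th powers in $\R[C]$.

Given a positive integer $N$ and a family $\cI=(I_{jr})$ of subsets of $\{1,\ldots,N\}$, indexed by $1\le j\le d$ and $1\le r\le s$, define $\Psi_{\cI}\colon W^N\to\R^{d\times s}$ by
$$\Psi_{\cI}(w_1,\ldots,w_N)_{jr}:=\sum_{i\in I_{jr}}\bigl((w_i/h)(R_j)\bigr)^n.$$
Let $Z_N$ be the union of the images of these finitely many maps. We need two propositions.

\begin{prop}
\label{limit}
If $\theta\in\Theta^+\setminus Z_N$, then for all sufficiently small $\varepsilon>0$, the function $f_{\theta,\varepsilon}$ is not a sum of $N$ $n$th powers in $\R[C]$.
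\end{prop}

\begin{prop}
\label{count}
If $N(g+1)\le(s-1)d$, then $\Theta^+\setminus Z_N$ contains a matrix with rational entries.
\end{prop}

Granting these, Theorem~\ref{real-curve} follows, since $s\ge 2$ and $d$ is arbitrary.

For Theorem~\ref{line}, take $C=\A^1$, $R_j=j$, and
$$h=\prod_{k=1}^d(x-k),\qquad v_j=\prod_{k\neq j}\frac{x-k}{j-k}.$$
Here $g=0$, so we may take $N=(s-1)d$. The propositions give rational $\theta$ and $\varepsilon$ for which $f_{\theta,\varepsilon}$ is not a sum of $N$ $n$th powers in $\R[x]$. By (\ref{f}), it has degree $nd$ and is a sum of $n$th powers in $\Q[x]$. Multiplying by the $n$th power of a common denominator, we obtain a polynomial $f$ which is a sum of $n$th powers in $\Z[x]$, but not a sum of $N$ $n$th powers in $\R[x]$.

Suppose $f=\sum_{i=1}^Nq_i^n$ in $K[x]$, with $K$ formally real. Leading terms cannot cancel, so $\deg q_i\le d$. The coefficients of the $q_i$ then solve a finite system of polynomial equations over $\Z$ in a real closure of $K$. By the Tarski--Seidenberg principle \cite{BCR}, this system has a solution in $\R$, a contradiction. This proves Theorem~\ref{line}.

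It remains to prove the propositions.

\begin{proof}[Proof of Proposition~\ref{limit}]
Let $\theta\in\Theta^+$, and suppose that
\begin{equation}
\label{rep}
f_{\theta,\varepsilon}=\sum_{i=1}^Nq_{i,\varepsilon}^n,\qquad q_{i,\varepsilon}\in\R[C],
\end{equation}
for a sequence of positive $\varepsilon$ tending to $0$. We must show that $\theta\in Z_N$.

The only possible pole of $f_{\theta,\varepsilon}$ on $\bar C$ is at $\infty$, and it has order at most $n(d+2g)$. Every point at infinity is real, so (\ref{order}) applies at each of them and shows that $q_{i,\varepsilon}\in V$. We can therefore write
$$q_{i,\varepsilon}=w_{i,\varepsilon}+\varepsilon\sum_{k=1}^db_{ik,\varepsilon}v_k,\qquad w_{i,\varepsilon}\in W,\quad b_{ik,\varepsilon}\in\R.$$

These coefficients remain bounded as $\varepsilon\to 0$. Indeed, evaluating (\ref{rep}) at $R_j$ and dividing by $\varepsilon^n$, we get
$$\sum_{i=1}^Nb_{ij,\varepsilon}^n=\sum_{r=1}^s\theta_{jr}r^n\le s^n,$$
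so $|b_{ij,\varepsilon}|\le s$. Next, the supremum of the absolute value over a fixed compact arc in $C(\R)$ is a norm on $V$. On this arc, $q_{i,\varepsilon}^n\le f_{\theta,\varepsilon}$, which is uniformly bounded. Thus the $q_{i,\varepsilon}$ are bounded in $V$, and so are the $w_{i,\varepsilon}$. Passing to a subsequence, we may assume
$$w_{i,\varepsilon}\to w_i\in W,\qquad b_{ij,\varepsilon}\to b_{ij}\in\R.$$
Set $c_{ij}:=(w_i/h)(R_j)$.

Fix $j$ and $t\in\R$. Since $h$ is a local coordinate on $C(\R)$ at $R_j$, there are, for small $\varepsilon$, points $x_\varepsilon\in C(\R)$ with $x_\varepsilon\to R_j$ and $h(x_\varepsilon)=\varepsilon t$. The quantity $(w/h)(x)$ is jointly continuous in $w\in W$ and in $x$ near $R_j$. Hence
$$\varepsilon^{-1}q_{i,\varepsilon}(x_\varepsilon)=t\,(w_{i,\varepsilon}/h)(x_\varepsilon)+\sum_{k=1}^db_{ik,\varepsilon}v_k(x_\varepsilon)\longrightarrow c_{ij}t+b_{ij}.$$
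On the other hand, by (\ref{f}) and the fact that the rows of $\theta$ sum to $1$,
$$\varepsilon^{-n}f_{\theta,\varepsilon}(x_\varepsilon)\longrightarrow\sum_{r_1,\ldots,r_d=1}^s\theta_{1r_1}\cdots\theta_{dr_d}(t+r_j)^n=\sum_{r=1}^s\theta_{jr}(t+r)^n.$$
It follows from (\ref{rep}) that, for every $j$ and every real $t$,
$$\sum_{i=1}^N(c_{ij}t+b_{ij})^n=\sum_{r=1}^s\theta_{jr}(t+r)^n.$$
Lemma~\ref{unique} now provides sets $I_{jr}$ with $\theta_{jr}=\sum_{i\in I_{jr}}c_{ij}^n$. That is, $\theta=\Psi_{\cI}(w_1,\ldots,w_N)\in Z_N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Each $\Psi_{\cI}$ is a polynomial map, homogeneous of degree $n$, on a vector space of dimension $N(g+1)$. Thus $Z_N$ is a semialgebraic set of dimension at most $N(g+1)$, stable under multiplication by positive scalars.

The affine space $\Theta$ has dimension $(s-1)d$ and does not contain $0$. If $Z_N$ contained a non-empty open subset of $\Theta$, it would contain the cone over this subset, which has dimension $(s-1)d+1>N(g+1)$. So $Z_N\cap\Theta$ has empty interior in $\Theta$. Being semialgebraic, it is nowhere dense \cite[\S2.8]{BCR}. The proposition follows, since rational matrices are dense in $\Theta$.
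\end{proof}

\begin{cor}
Let $A$ be a $\Q$-algebra and $m\ge 1$. Then $P_n(A[x_1,\ldots,x_m])$ is finite if and only if $-1$ is a sum of squares in $A$.
\end{cor}

\begin{proof}
If $-1$ is a sum of squares, apply Proposition~\ref{nonreal}. Otherwise, $A$ has a homomorphism to a real closed field $K$ \cite[\S4.3]{BCR}. Extend it to $A[x_1,\ldots,x_m]\to K[x]$ by sending $x_1$ to $x$ and the other variables to $0$. For $f$ as in Theorem~\ref{line}, this shows that $f(x_1)$ needs more than $(s-1)d$ terms.
\end{proof}

\section{Waring's problem for regular local rings}

In dimension two or more, the obstruction is already present near a single real point.

\begin{thm}
\label{local}
Let $A$ be a ring with a prime ideal $\fp$ such that $A_{\fp}$ is a regular local ring of dimension at least $2$ with formally real residue field. Then $P_n(A)=\infty$.
\end{thm}

\begin{proof}
We pass to initial forms, as is done for squares in \cite{CDLR}. Let $k$ be the residue field of $A_{\fp}$. Choose $u,v\in\fp$ whose images in $A_{\fp}$ are part of a regular system of parameters. The associated graded ring of $A_{\fp}$ is a polynomial ring over $k$, and the initial forms $U,V$ of $u,v$ can be taken as two of its variables.

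Let $f$ be the polynomial of degree $nd$ given by Theorem~\ref{line}, and let $F(X,Y)=Y^{nd}f(X/Y)$. Then $F$ is a sum of $n$th powers of forms of degree $d$ in $\Z[X,Y]$, so $F(u,v)$ is a sum of $n$th powers in $A$. As $k$ has characteristic zero, $F(U,V)$ is non-zero and is the initial form of $F(u,v)$.

Suppose $F(u,v)$ is a sum of $N$ $n$th powers in $A$. By Lemma~\ref{initial}, $F(U,V)$ is a sum of $N$ $n$th powers in the graded ring. Setting $U=x$, $V=1$, and all other variables equal to $0$, we express $f$ as a sum of $N$ $n$th powers in $k[x]$. Therefore $N>(s-1)d$, and $d$ is arbitrary.
\end{proof}

For example, $P_n(\R[[x,y]])=\infty$, although $P_2(\R[[x,y]])=2$ by \cite{CDLR}. The theorem also applies to the coordinate ring of any affine variety over $\R$ with a smooth real point of local dimension at least $2$, such as the two-dimensional sphere.

\section{Waring's problem for smooth real varieties}

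We can now state the general result.

\begin{thm}
\label{main}
Let $X$ be a smooth connected affine variety of positive dimension over $\R$, and let $n\ge 4$ be even. Then $P_n(\R[X])$ is finite if and only if either $X(\R)$ is empty or $X$ is a curve with a nonreal point at infinity.
\end{thm}

If $X(\R)$ is empty, then $-1$ is a sum of squares in $\R[X]$ by the real Nullstellensatz \cite{BCR}, and Proposition~\ref{nonreal} applies. If $X(\R)$ is non-empty and $\dim X\ge 2$, we apply Theorem~\ref{local} at a real point. Curves whose points at infinity are all real are covered by Theorem~\ref{real-curve}.

We are left with a curve $C$ which has real points and at least one nonreal point at infinity. Let $C'$ be obtained from $C$ by adding its real points at infinity. Then $C'\neq\bar C$, so $C'$ is affine, and
$$B:=\R[C']\subseteq\R[C]$$
is a Dedekind domain. The set $M:=C'(\R)=\bar C(\R)$ is a compact one-dimensional manifold. By the Stone--Weierstrass theorem, every continuous real function on $M$ is a uniform limit of elements of $B$.

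\begin{defn}
An element of $B$ is \emph{positive} if it is strictly positive at every point of $M$.
\end{defn}

The remaining case of the theorem reduces to two propositions.

\begin{prop}
\label{positive}
There is an integer $N$ such that every positive element of $B$ is a sum of $N$ $n$th powers in $B$.
\end{prop}

\begin{prop}
\label{zeros}
Every non-zero sum of $n$th powers in $\R[C]$ has the form $a_1e_1^n+a_2e_2^n$, where $e_1,e_2\in\R[C]$ and $a_1,a_2$ are positive elements of $B$.
\end{prop}

Together they give $P_n(\R[C])\le 2N$. For the first, we use two published results on squares:
\begin{itemize}
\item[(a)] A finitely generated $\R$-algebra of dimension one has finite $P_2$ (Choi, Dai, Lam, and Reznick \cite{CDLR}).
\item[(b)] If an affine variety over $\R$ has a compact set of real points, every element of its coordinate ring which is strictly positive at all real points is a sum of squares (Schm\"udgen \cite{Schmudgen}).
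\end{itemize}

\begin{proof}[Proof of Proposition~\ref{positive}]
By (a) and (b), there is an integer $p\ge 1$ such that every positive element of $B$ is a sum of $p$ squares. Let $H=H(p,n)$ be as in Lemma~\ref{hilbert}.

Suppose first that $u\in B$ satisfies $0<u<n/p$ on $M$. Write $u=w_1^2+\cdots+w_p^2$, and put $z_k=\sqrt{p/n}\,w_k$. On $M$ we have $z_k^2\le pu/n<1$, so $1-z_k^2$ is a sum of $p$ squares in $B$. We can therefore evaluate (\ref{identity}) at a point of $B^{p+1}$ with $X_0=z_k$ and $Q=1$. This shows that
$$1+nz_k^2=1+pw_k^2$$
is a sum of $H$ $n$th powers in $B$. Averaging over $k$, we find that $1+u$ is a sum of $pH$ $n$th powers.

Now let $a\in B$ be positive. Put $\delta=n/(2p)$, and choose $\eta>0$ so small that $a>\eta(1+\delta)$ on $M$. Approximating the continuous function $(a-\eta(1+\delta))^{1/n}$, we find $b\in B$ with
$$|a-\eta(1+\delta)-b^n|<\eta\delta$$
on $M$. Then $a=b^n+\eta(1+u)$, where $u\in B$ satisfies $0<u<2\delta=n/p$ on $M$. So $N=pH+1$ has the required property.
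\end{proof}

The adjustment of coefficients in the last proof follows a familiar argument for sums of squares; compare \cite{Sch2} and the Basic Lemma of Kuhlmann, Marshall, and Schwartz \cite{KMS}.

\begin{proof}[Proof of Proposition~\ref{zeros}]
Let $f$ be a non-zero sum of $n$th powers in $\R[C]$. By (\ref{order}), $n$ divides $\ord_Pf$ for every $P\in M$. Writing $\fm_P$ for the maximal ideal of $B$ at $P$, we define the fractional ideal
$$I:=\prod_{P\in M}\fm_P^{(\ord_Pf)/n}.$$
Only finitely many exponents are non-zero, and negative exponents occur only at points of $C'\setminus C$. Hence $I\subseteq\R[C]$. Every nonreal closed point of $C'$ belongs to $C$, so $f$ is regular there, and it follows that $f\in I^n$.

Since $B$ is a Dedekind domain, $I$ is generated by two elements $e_1,e_2$. Locally, one of them generates $I$, so $I^n$ is generated by $e_1^n$ and $e_2^n$. Thus
$$f=b_1e_1^n+b_2e_2^n$$
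for some $b_1,b_2\in B$. For any $z\in I^{-n}$, the elements
$$a_1:=b_1+e_2^nz,\qquad a_2:=b_2-e_1^nz$$
lie in $B$ and satisfy $f=a_1e_1^n+a_2e_2^n$. We will choose $z$ so that both are positive.

Let $E=e_1^n+e_2^n$. By (\ref{order}), $\ord_PE=\ord_Pf$ for all $P\in M$. The rational functions $e_1^n/E$ and $e_2^n/E$ are regular on $M$ and take values in $[0,1]$ there. The function $f/E$ is regular and nowhere zero on $M$. It is non-negative outside a finite set, so by continuity and compactness it has a minimum $\mu>0$ on $M$. Direct substitution gives
\begin{equation}
\label{adjust}
a_1=\frac fE+\frac{e_2^n}{E}(Ez+b_1-b_2),\qquad a_2=\frac fE-\frac{e_1^n}{E}(Ez+b_1-b_2).
\end{equation}

Now $J:=EI^{-n}$ is an ideal of $B$ with no zero on $M$. The sum $\sigma$ of the squares of a finite set of generators of $J$ is therefore a positive element of $J$. Approximating $(b_2-b_1)/\sigma$, we find $c\in B$ such that $|\sigma c+b_1-b_2|<\mu$ on $M$. Take $z=\sigma c/E\in I^{-n}$. By (\ref{adjust}), both $a_1$ and $a_2$ are positive.
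\end{proof}

This completes the proof of Theorem~\ref{main}. Among plane conics, for example, $P_4$ is finite for the circle and infinite for the parabola and the hyperbola.

\end{document}
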